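\documentclass[preprint,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\title{Multilinear Hirota equations and root systems: J10 is the last one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weighted homogeneous Hirota equations in $1+1$ dimensions, of any order and any degree of multilinearity, that are solved for the highest time derivative and have simple dispersion branches. We prove that three-soliton solutions force the solitons to form a simply-laced root system, and the equation to lie in the ideal of a bilinear Kac--Moody hierarchy. Exactly nine equations pass this test. All have $N$-soliton solutions for every $N$, and the trilinear equation J10 has the highest order among them.
\end{abstract}

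\section{Introduction}

Hirota's method \cite{Hir} replaces a soliton equation by a quadratic one, whose multisoliton solutions are finite sums of exponentials. Thus $u=2\partial_x^2\log f$ turns the KdV equation $u_t+6uu_x+u_{xxx}=0$ into $D_x(D_x^3+D_t)f\cdot f=0$. In bilinear form two-soliton solutions are automatic. Three-soliton solutions (3SS) are rare, and they are the usual test for the existence of $N$-soliton solutions (NSS). The equations that pass it \cite{Hiet} include
\begin{align}
(D_x^4-4D_xD_t+3D_y^2)\,f\cdot f&=0,\\
(D_x^3D_t+aD_x^2+D_tD_y)\,f\cdot f&=0,\label{Ito}\\
(D_x^6+5D_x^3D_t-5D_t^2+D_xD_y)\,f\cdot f&=0.\label{SKR}
\end{align}
These three have NSS for all $N$ \cite{JM,Hir,Shi1}. For bilinear equations much is now known in arbitrary order. Shi classified those with 3SS on the graph of a polynomial \cite{Shi1}, and proved that 3SS imply NSS when the symbol is irreducible, or depends on two variables and has no linear factor \cite{Shi2}. These proofs use the fact that the linear part of a bilinear equation determines the whole equation. This fails for multilinear equations.

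Multilinear operators were introduced in \cite{GRH}. Hietarinta, Grammaticos and Ramani \cite{HGR} applied the Painlev\'e test to trilinear equations up to order 12. They found two new equations, later called J8 and J10, expected none of higher order, and left open the multisoliton solutions and the $\tau$-function theory. Il'in, Noshchenko and Perezhogin \cite{INP} took the parameter $\alpha$ of these equations to be zero. They derived J8 from the Sawada--Kotera (SK) equation and wrote J10 as three bilinear equations, one of them not integrable. They also proposed higher analogues of J10, and suggested that multilinear equations come from affine Kac--Moody hierarchies in general. In the symmetry approach, equations of second order in time were treated in orders 4, 6 and 10 \cite{MNW1}. For two-component systems of odd order there are integrability conditions in all orders and complete lists in orders 3 and 5, where the algebra $D_4^{(3)}$ occurs \cite{MNW2}.

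We classify, with no bound on $n$, $r$ or the degree of multilinearity, the homogeneous Hirota equations
\begin{equation}\label{class}
(\partial_t-c_1\partial_x^n)\cdots(\partial_t-c_r\partial_x^n)\log f+\text{nonlinear terms}=0,\qquad n,r\ge2,
\end{equation}
with distinct $c_i$ that have 3SS. Our results are as follows.
\begin{itemize}
\item The solitons form a finite simply-laced root system (Theorem~\ref{Troot}).
\item There are exactly nine equations, of types $A_2^{(1)}$, $A_3^{(1)}$, $A_4^{(1)}$, $A_3^{(2)}$, $A_4^{(2)}$, $A_5^{(2)}$, $A_6^{(2)}$, $D_4^{(2)}$, $D_4^{(3)}$. The last is J10, and none has order above ten. In this class 3SS imply NSS for all $N$ (Theorem~\ref{Tmain}).
\item Each of them is a differential consequence of the bilinear hierarchy of its algebra (Theorem~\ref{Tideal}). For J8 and J10 we give explicit pairs of bilinear equations. We obtain the NSS of J8 for all $\alpha$, and those of J10 for $\alpha=0$ (Theorems~\ref{TJ8} and~\ref{TJ10}).
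\end{itemize}

The passage from a root system to a hierarchy is classical \cite{KKLW,KW}; Theorem~\ref{Troot} is a converse to it. Our fusion rule is the soliton version of the bootstrap equation, which Dorey \cite{Dor} solved by means of root systems. For bilinear equations, fusion and the limits of small or colliding wave vectors are used in \cite{Shi1,Shi2}. The degree counts go back to Hirota and to \cite{NZ}.

\section{Multilinear Hirota operators}\label{Sop}

A $k$-linear Hirota expression $F(f)$ is obtained by applying a polynomial in the differences $\partial_i-\partial_j$ to $k$ copies of $f$. By gauge invariance, $E=F/f^k$ is a polynomial in the derivatives of $w=\log f$ of order at least two. Every such polynomial arises for large $k$. We work with $E$, so $k$ is unrestricted. All coefficients are complex constants.

For $k=3$ one uses $T=\partial_1+\jmath\partial_2+\jmath^2\partial_3$ and $T^*=\partial_1+\jmath^2\partial_2+\jmath\partial_3$, where $\jmath=e^{2\pi i/3}$. For an even polynomial $B$ put $g=B(D)f\cdot f$ and
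\[
[B]=fg,\qquad \{B\}=fg_{xx}-4f_xg_x+4f_{xx}g .
\]
The trilinear operator of $[B]$ is $B\bigl((T-T^*)/i\sqrt3\bigr)$. That of $\{B\}$ has the extra factor $(T_x+T_x^*)^2$. On $f\cdot f\cdot f$ conjugate monomials agree, and a monomial vanishes unless its degrees in $T$ and $T^*$ are congruent modulo 3. The binomial formula therefore gives
\begin{equation}\label{dict}
\begin{aligned}
[D_xD_t]&=\tfrac23T_xT_t^*,\qquad [D_x^3D_t]=\{D_xD_t\}=\tfrac23T_x^2T_x^*T_t^*,\\
[D_x^5D_t]&=\tfrac2{27}(10T_x^3T_x^{*2}T_t^*-T_x^5T_t),\\
\{D_x^3D_t\}&=\tfrac29(2T_x^3T_x^{*2}T_t^*+T_x^5T_t),\\
\{D_x^6\}&=\tfrac2{27}(4T_x^7T_x^*+5T_x^4T_x^{*4}),\\
[D_x^{10}]&=\tfrac2{27}(14T_x^5T_x^{*5}-5T_x^8T_x^{*2}),\\
\{D_x^8\}&=\tfrac2{81}(14T_x^5T_x^{*5}+13T_x^8T_x^{*2}).
\end{aligned}
\end{equation}
Here $t$ may be any variable, including $x$. Likewise $[D_t^2]=\frac23T_tT_t^*$.

Now give $\partial_x$ weight 1 and $\partial_t$ an integer weight $n\ge2$. Let $E$ be homogeneous, with linear part $P(\partial_x,\partial_t)w$ of one of two types:
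\begin{itemize}
\item[(I)] $P(p,q)=\prod_{c\in\mathcal C}(q-cp^n)$, where $\mathcal C$ is a set of $r\ge2$ numbers;
\item[(II)] $P(p,q)=p^m(q-cp^n)$ with $c\neq0$; here we put $\mathcal C=\{c\}$ and $r=1$.
\end{itemize}
Type (I) is the class (\ref{class}). For $\alpha=0$, J10 has type (I) and J8 has type (II).

Let $X$ be the union of the \emph{branches} $X_c=\{(p,cp^n):p\ne0\}$, $c\in\mathcal C$. We call a branch and its points \emph{curved} if $c\neq0$, and \emph{flat} if $c=0$. The scaling $z*(p,q)=(zp,z^nq)$ acts simply transitively on each branch.

For $\xi_i=(p_i,q_i)$ put $e_i=\varepsilon_ie^{p_ix+q_it}$. The coefficients of $e_1e_2$ and $e_1e_2e_3$ in $E(e_1+e_2+e_3)$ are symmetric polynomials $Q_2(\xi_1,\xi_2)$ and $Q_3(\xi_1,\xi_2,\xi_3)$. They vanish to second order at $\xi_i=0$. Hirota's ansatz is
\begin{equation}\label{tau}
\tau=\sum_{I\subset\{1,\dots,N\}}A_I\prod_{i\in I}e_i,\qquad A_I=\prod_{i<j,\ i,j\in I}A_{ij},\qquad \xi_i\in X .
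\end{equation}
In the $\varepsilon$-expansion of $E(\log\tau)=0$, the term $\varepsilon_i\varepsilon_j$ forces $A_{ij}=A(\xi_i,\xi_j)$, where
\begin{equation}\label{two}
A(\xi,\eta)=1-\frac{Q_2(\xi,\eta)}{P(\xi+\eta)} .
\end{equation}
The term $\varepsilon_1\varepsilon_2\varepsilon_3$ gives
\begin{multline}\label{three}
P(\xi_1+\xi_2+\xi_3)\,(A_{12}A_{13}A_{23}-A_{12}-A_{13}-A_{23}+2)\\
+\sum_{\rm cyclic}Q_2(\xi_1+\xi_2,\xi_3)(A_{12}-1)+Q_3=0 .
\end{multline}
At a curved point $P_q\ne0$ and $P_p=-(nq/p)P_q\ne0$. Letting one point tend to zero, we see that $P(\xi\pm\eta)$ is not identically zero on a pair of branches, unless both are flat.

We say that $E$ \emph{has NSS} if (\ref{tau}) solves the equation for all $\varepsilon_i$ and for generic $\xi_1,\dots,\xi_N$ on any prescribed branches, at most one $\xi_i$ being flat. Until the end of Section~\ref{Sroot} we assume that $E$ has 3SS.

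Let $\xi=(p,q)$ and $\eta=(p',q')$ be points of $X$, not both flat. On their pair of branches $A$ is a rational function of $p'/p$, nonzero by the proof below. Denote by $\langle\xi,\eta\rangle$ its order at $(\xi,\eta)$. This pairing is symmetric and invariant under scaling.

\begin{property}\label{P1}
{\rm(a)} Let $\xi=(p,q)$ be curved and $\eta=(p',cp'^{\,n})$, with $c$ an indeterminate. Then $A(\xi,\eta)=1+O(p')$. For $k\ge1$, the coefficients of $p'^{\,k}$ in $A$ and in $\log A$ are polynomials in $c$ of degree at most $(k-1)/(n-1)$. The coefficients $\phi_j(\xi)$ of $c^jp'^{\,1+j(n-1)}$ in $\log A$ satisfy
\begin{equation}\label{rec}
\phi_{j-1}=(nq/p)\,\phi_j\qquad(j\ge3).
\end{equation}
{\rm(b)} $X=-X$ and $A(-\xi,\eta)=A(\xi,\eta)^{-1}$.

\noindent{\rm(c) (Fusion.)} If $\langle\xi,\eta\rangle<0$ and $\xi+\eta\neq0$, then $\xi+\eta\in X$, and $A(\xi+\eta,\theta)=A(\xi,\theta)A(\eta,\theta)$ as functions of a curved point $\theta$.
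\end{property}

\begin{proof}
(a) Write $\eta=(p',p'v)$. Then $Q_2(\xi,\eta)=p'^2\tilde Q(p',v)$ and $P(\xi+\eta)=p'\tilde P(p',v)$, where $\deg\tilde Q(0,v)\le2$ and $\tilde P(0,v)=P_q(\xi)(v-nq/p)$. So $A-1$ and $\log A$ are $p'$ times power series in $p'$ and $v=cp'^{\,n-1}$. Moreover $(v-nq/p)\sum\phi_jv^j$ is a polynomial of degree at most two.

(b) If $A\equiv0$ on a pair of branches, then $1+e_1+e_2$ is a solution, and so is the limit $e_1+e_2$. This gives $P(\xi-\eta)\equiv0$, which is false. Now divide the two-soliton solution by $e_1$. The result $1+e_1^{-1}+Ae_2+A^{-1}e_1^{-1}(Ae_2)$ is a two-soliton solution with wave vectors $-\xi,\eta$ and phase factor $A^{-1}$.

(c) By (\ref{two}), $P(\xi+\eta)=0$. In both types this and $p+p'=0$ would imply $\eta=-\xi$, so $\xi+\eta\in X$. Divide (\ref{three}) by $A_{12}$ and let $(\xi_1,\xi_2)\to(\xi,\eta)$, with $\xi_3=\theta$ generic. We get $P(\xi+\eta+\theta)(A_{13}A_{23}-1)+Q_2(\xi+\eta,\theta)=0$, which is the claim.
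\end{proof}

\section{Root systems}\label{Sroot}

\begin{property}\label{P2}
Let $\eta$ be curved. Then $\langle\eta,\eta\rangle=2$, and $|\langle\xi,\eta\rangle|\le1$ for all $\xi\in X\setminus\{\pm\eta\}$.
\end{property}

\begin{proof}
Since $A$ is symmetric, $\langle\eta,\eta\rangle=2k$ is even. Suppose that $k\le0$. Then $2\eta\in X$ and $A(2\eta,\theta)=A(\eta,\theta)^2$. For $k<0$ this is fusion. For $k=0$ it follows by putting $\xi_1=\xi_2=\eta$ and $\varepsilon_2=-\varepsilon_1$ in the 3SS. Hence $\langle2\eta,2\eta\rangle=8k\le0$. By induction all the points $2^j\eta$ lie in $X$. They lie on different branches, a contradiction.

So $k\ge1$. Write $\eta(s)=(s,cs^n)$ and take $\xi_1=\eta(s+a)$, $\xi_2=-\eta(s)$, $\xi_3=\eta(s+b)$. Up to units of $\C[[a,b]]$,
\[
A_{12}=a^{-2k},\quad A_{23}=b^{-2k},\quad A_{13}=(a-b)^{2k},\quad P(\xi_1+\xi_2+\xi_3)=ab .
\]
The last holds because $(s+a)^n+(s+b)^n-s^n-(s+a+b)^n$ is divisible by $ab$, with quotient $-n(n-1)s^{n-2}$ at $a=b=0$. Multiplying (\ref{three}) by $(ab)^{2k}$ shows that $ab(a-b)^{2k}$ lies in the ideal $(a^{2k},b^{2k})$. Then so does its monomial $(ab)^{k+1}$, and $k=1$.

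By Property~\ref{P1}(b) it remains to treat the case $\langle\xi,\eta\rangle<0$. If $\xi$ and $\xi+\eta$ are curved, fusion gives $2=\langle\xi+\eta,\xi+\eta\rangle=4+2\langle\xi,\eta\rangle$. Otherwise one of them is flat and the other is curved. As $\xi$ moves along its branch, $\xi+\eta$ then crosses $X$ transversally, so the pole of (\ref{two}) is simple.
\end{proof}

\begin{theorem}\label{Troot}
Let $E$ be of type {\rm(I)} or {\rm(II)} and have 3SS. There exist an irreducible simply-laced root system $R$, an automorphism $\sigma$ of $R$ of some order $h$, and linear functions $p,q$ with $p\circ\sigma=\zeta p$, $q\circ\sigma=\zeta^nq$, where $\zeta=e^{2\pi i/h}$, such that the following hold.
\begin{itemize}
\item[\rm(i)] The map $(p,q)$ embeds $R$ in $X$, and each branch contains exactly one $\sigma$-orbit. In particular $|R|=rh$.
\item[\rm(ii)] $\sigma$ has no nonzero fixed vector, and $\prod_{j=0}^{h-1}(-\zeta^{-j})^{(\lambda|\sigma^j\mu)}=1$ for all $\lambda,\mu\in R$.
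\item[\rm(iii)] For $\lambda,\mu\in R$ with $\lambda$ curved,
\begin{equation}\label{prod}
A(\lambda,z*\mu)=\prod_{j=0}^{h-1}(1-\zeta^{-j}z)^{(\lambda|\sigma^j\mu)} .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Reflections.} For $\xi\in X$ let $d_\xi=\langle\xi,\cdot\rangle$, a finitely supported function on the curved points. Let $U$ be the real span of the $d_\eta$ with $\eta$ curved. It has a symmetric bilinear form given by $(u|d_\eta)=u(\eta)$, which we pull back to $\C^2\times U$. Identify each $\xi\in X$ for which $d_\xi\in U$ with the vector $(\xi,d_\xi)$. By Properties \ref{P1} and \ref{P2}, the set of these vectors is stable under the reflection $s_\eta\xi=\xi-(\xi|\eta)\eta$ for every curved $\eta$.

Fix a curved point $\eta_0$. Let $S$ be the set of points joined to it by chains of curved points with nonzero consecutive pairings. Let $R$ be the orbit of $\eta_0$ under the group generated by the $s_\eta$, $\eta\in S$. It contains $S$, because $s_\eta\eta=-\eta$, and $s_\eta s_{\eta'}\eta=\mp\eta'$ when $(\eta|\eta')=\pm1$. Every $\lambda\in R$ inherits the following properties from $\eta_0$: we have $(\lambda|\lambda)=2$ and $s_\lambda R=R$; we have $(\lambda|\mu)\in\{0,\pm1\}$ for $\mu\in R\setminus\{\pm\lambda\}$; and $(\lambda|\mu)\ne0$ for only finitely many $\mu\in R$.

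\emph{Finiteness and positivity.} Join two elements of $R$ when they are not orthogonal. This graph is connected and locally finite. It has no shortest path $\lambda_0,\lambda_1,\lambda_2,\lambda_3$, since $s_{\lambda_2}\lambda_1$ would be joined to both ends. So $R$ is finite.

Let $n_1$ be the number of $\mu\in R$ with $(\lambda|\mu)=1$; it does not depend on $\lambda$. These $\mu$ come in pairs $\mu,\lambda-\mu$, so $\sum_\mu(\lambda|\mu)\mu=(4+n_1)\lambda$. By linearity the same holds for every $u$ in the real span of $R$. Hence $(4+n_1)(u|u)=\sum_\mu(u|\mu)^2$, and this vanishes only for $u=0$. Thus $R$ is an irreducible simply-laced root system, and $p,q$ are linear on its span. If $l$ is its rank, taking the trace gives
\begin{equation}\label{n1}
n_1=2|R|/l-4 .
\end{equation}

\emph{The automorphism.} Suppose that $\xi\in X$ pairs nontrivially with some $\eta\in S$. If $\xi$ is curved, then $\xi\in S$. If $\xi$ is flat, then $\xi-\langle\xi,\eta\rangle\eta\in S$ by fusion. In both cases $\xi\in R$. Conversely, for $\lambda\in R$ the function $d_\lambda$ is nonzero and supported on $S$. So the sets $R$ obtained from different points $\eta_0$ are equal or disjoint, and $z*R$ meets $R$ only if $z*R=R$. Such $z$ form a finite group $\langle\zeta\rangle$. We put $\sigma\lambda=\zeta*\lambda$.

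The two sides of (\ref{prod}) now have the same zeros and poles in $\C$, and both equal 1 at $z=0$. This proves (iii). If $\mu$ is curved too, the left side equals $A(\mu,z^{-1}*\lambda)$ and tends to 1 as $z\to\infty$. Since $S$ generates the root lattice, this gives $\sum_j\sigma^j=0$ and (ii).

Let $\pi_k$ be the spectral projection onto $\ker(\sigma-\zeta^k)$. Then (\ref{prod}) reads
\begin{equation}\label{log}
\log A(\lambda,z*\mu)=-h\sum_{k\ge1}\frac{z^k}{k}\,(\lambda|\pi_k\mu).
\end{equation}
As $p\ne0$, we have $\pi_1\ne0$, so $\phi_0(\lambda)\neq0$ for some $\lambda\in S$. By Property~\ref{P1}(a), $A(\lambda,\cdot)$ is then nonconstant on every branch. It has a zero or a pole there, so every branch meets $R$. This proves (i).
\end{proof}

\section{Bilinear hierarchies}

We now reverse the direction. A \emph{root datum} is a quadruple $(R,\sigma,p,q)$ as in Theorem~\ref{Troot} that satisfies (i) and (ii), with $X=\C^**R$. We define $A$ on all of $X\times X$ by (\ref{prod}) and scaling invariance. It is symmetric by (ii), and it obeys the fusion rule.

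If $\sigma$ has no fixed vector and $L$ is the root lattice, the product in (ii) is a bimultiplicative function on $L/(1-\sigma)L$. It is alternating, because the numbers $(\lambda|\sigma^j\lambda)$ are even in $j$, sum to zero, and $(\lambda|\lambda)$ is even. So the second half of (ii) is automatic when $L/(1-\sigma)L$ is cyclic.

Call $k\ge1$ an \emph{exponent} if $\zeta^k$ is an eigenvalue of $\sigma$. A \emph{charge} of weight $k$ is a linear function $\omega$ with $\omega\circ\sigma=\zeta^k\omega$, extended to $X$ by $\omega(z*\mu)=z^k\omega(\mu)$. Choose a homogeneous basis $\omega_\nu$ of the charges that contains $p$ and $q$, and corresponding times $t_\nu$ that include $x$ and $t$. By (\ref{log}), for small $\eta$,
\begin{equation}\label{kappa}
\log A(\xi,\eta)=\sum_\nu\kappa_\nu(\xi)\,\omega_\nu(\eta)
\end{equation}
with certain coefficients $\kappa_\nu(\xi)$.

In (\ref{tau}) we now take $e_i=\varepsilon_i\exp\sum_\nu\omega_\nu(\xi_i)t_\nu$. Let $G$ be a homogeneous polynomial of positive weight in the $t_\nu$-derivatives of $w$ of order at least two. Denote by $G_N(\xi_1,\dots,\xi_N)$ the coefficient of $e_1\cdots e_N$ in $G(\log\tau)$. We call $G$ an \emph{identity} if $G_N=0$ for all $N$. An identity vanishes on every function (\ref{tau}). Indeed, $A(\xi,\xi)=0$, so the coefficients of higher powers of the $e_i$ are obtained by making wave vectors coincide.

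Let $M$ be the space of functions on $X$ spanned by the products of two or more charges.

\begin{property}\label{P3}
If $G_1=\dots=G_{N-1}=0$, then $G_N$ is a symmetric element of $M^{\otimes N}$.
\end{property}

\begin{proof}
We work modulo all $\varepsilon_i^2$. Then $G$ vanishes on every $\tau'$ with fewer than $N$ solitons. So the linearization of $G\circ\log$ at $\tau'$ annihilates
\begin{equation}\label{sym}
\tau',\qquad t_\nu\tau',\qquad \varepsilon_j\,\partial\tau'/\partial\varepsilon_j .
\end{equation}

The function $G_N$ is a polynomial in the charges and the $A_{ij}$, of degree at most one in each $A_{ij}$. Let $\tau'$ be built from $\xi_3,\dots,\xi_N$, and let $\tau''$ be obtained from it by $e_j\mapsto A_{1j}A_{2j}e_j$. The coefficient of $A_{12}$ in $G_N$ is the coefficient of $e_1\cdots e_N$ in $G(\log(\tau'+e_1e_2\tau''))$. At a simple pole of $A_{12}$ it vanishes, because by fusion $\tau'+e_1e_2\tau''$ is a function (\ref{tau}) with $N-1$ solitons. The only other pole is the double pole at $\xi_2=-\xi_1$. Near it, $e_1e_2\tau''$ is a combination of the functions (\ref{sym}) up to $O((p_1+p_2)^2)$, so the coefficient has a double zero. Hence $G_N$ is a polynomial in $p_1,\dots,p_N$ on each product of branches.

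Next let $\tau'$ be built from $\xi_2,\dots,\xi_N$. By (\ref{kappa}), for small $\xi_1$,
\[
\tau=\tau'+\varepsilon_1\exp\Bigl(\sum_\nu\omega_\nu(\xi_1)Y_\nu\Bigr)\tau',\qquad
Y_\nu=t_\nu+\sum_{j\ge2}\kappa_\nu(\xi_j)\,\varepsilon_j\frac{\partial}{\partial\varepsilon_j}.
\]
By (\ref{sym}), the terms of degree 0 and 1 in the $\omega_\nu(\xi_1)$ do not contribute to $G_N$. So $G_N$ belongs to $M$ as a function of $\xi_1$, and by symmetry as a function of each $\xi_i$.
\end{proof}

\begin{property}\label{P4}
Let $\Pi$ be a polynomial of weight $K$ in the charges, with no linear terms, that vanishes on $X$. Suppose that in weights at most $K-2$ the space $M$ is spanned by the monomials $p^iq^j$, $i+j\ge2$. Then $\Pi(\partial)w$ can be completed to an identity by nonlinear terms that contain only $x$- and $t$-derivatives.
\end{property}

\begin{proof}
Start from $G=\Pi(\partial)w$, for which $G_1=0$. Suppose that $G_1=\dots=G_{N-1}=0$, where $N\ge2$. By Property~\ref{P3}, $G_N$ is a combination of symmetrized products $m_1(\xi_1)\cdots m_N(\xi_N)$, where the $m_i$ are monomials in $p,q$ of weight at most $K-2$. Subtracting from $G$ the same combination of the terms $\prod_im_i(\partial)w$ makes $G_N$ zero and does not affect $G_1,\dots,G_{N-1}$. The process stops, since $M^{\otimes N}$ starts in weight $2N$.
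\end{proof}

Consider the vertex operators $V(\xi)=\exp\bigl(\sum\omega_\nu(\xi)t_\nu\bigr)\exp\bigl(\sum\kappa_\nu(\xi)\partial_\nu\bigr)$. We use two known results.
\begin{itemize}
\item[(A)] Under condition (ii), the Laurent coefficients of the $V(z*\mu)$ generate the derived affine algebra $R^{(s)}$, where $s$ is the order of $\sigma$ modulo the Weyl group. The space $\C[t_\nu]$ is an integrable level one module $L(\Lambda)$ with highest weight vector 1 \cite{Lep,KP85}. For Coxeter and twisted Coxeter elements this is \cite{KKLW}.
\item[(B)] The kernel of the natural map $S(L(\Lambda)^*)\to\bigoplus_kL(k\Lambda)^*$, with graded duals, is generated by its quadratic part \cite{KP83}, \cite[\S10.1]{Kum}.
\end{itemize}
The dual of $\C[t_\nu]$ has the derivatives of $f$ at the origin as a basis. The quadratic part in (B) is then spanned by the Hirota equations of the \emph{bilinear hierarchy} of $L(\Lambda)$ \cite{KW} and their derivatives.

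\begin{theorem}\label{Tideal}
Let $F$ be a $k$-linear Hirota expression such that $F/f^k$ is an identity. Then $F=\sum_im_iB_i$, where the $B_i$ are derivatives of equations of the bilinear hierarchy, and the $m_i$ are monomials of degree $k-2$ in $f$ and its derivatives.
\end{theorem}

\begin{proof}
Regard $F$ as a symmetric functional on $L(\Lambda)^{\otimes k}$. Its value on $V(\xi_1)\cdots V(\xi_N)1^{\otimes k}$, where each $V$ acts by the Leibniz rule, is the coefficient of $\varepsilon_1\cdots\varepsilon_N$ in $F(\tau)$ at the origin. This is zero. By (A), the Laurent coefficients of these vectors span the submodule generated by $1^{\otimes k}$, which is $L(k\Lambda)$. Now apply (B).
\end{proof}

\section{J8 equation}

Consider first any equation of type (II) with 3SS. Here $R$ is a single orbit, so $|p|$ is constant on $R$. A subsystem $A_3$ would give four equidistant points in the plane. Hence $R=A_1$ with $h=2$, or $R=A_2$ with $h=6$, and (\ref{prod}) is the phase factor of KdV or of SK. If the equation has NSS for all $N$, then by Theorem~\ref{Tideal} it follows from one of these two bilinear hierarchies. In \cite{INP} this was found for the case $\alpha=0$ of
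\[
J8=\Bigl(4T_x^7T_x^*+5T_x^4T_x^{*4}+\alpha(20T_x^3T_x^{*3}+7T_x^6)+9\beta T_x^2T_x^*T_t^*+\tfrac{9\alpha\beta}2T_xT_t^*\Bigr)f\cdot f\cdot f .
\]
For $\alpha\neq0$ a second bilinear equation appears. Put $\gamma=\alpha/2$ and
\[
B_6=D_x^6+5\gamma D_x^4-5\gamma^2D_x^2+D_xD_y,\qquad
B_4=D_x^3D_s+\gamma D_xD_s+5\gamma^3D_x^2 .
\]

\begin{theorem}\label{TJ8}
If $\beta\partial_t=\partial_y+\partial_s$, then $\frac2{27}J8=\{B_6\}+\gamma[B_6]+[B_4]$. For all $\alpha$, all $\beta\ne0$ and all $N$, the function {\rm(\ref{tau})} solves $J8=0$ when
\[
q_i=-\frac{p_i^5(p_i^2+6\gamma)}{\beta(p_i^2+\gamma)},\qquad
A_{ij}=\frac{(p_i-p_j)^2(p_i^2-p_ip_j+p_j^2+3\gamma)}{(p_i+p_j)^2(p_i^2+p_ip_j+p_j^2+3\gamma)} .
\]
\end{theorem}

\begin{proof}
By the first line of (\ref{dict}), the right side of the formula equals
\[
\{D_x^6\}+\gamma\bigl([D_x^6]+5\{D_x^4\}\bigr)+\beta\{D_xD_t\}+\beta\gamma[D_xD_t].
\]
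By (\ref{dict}) again, this is $\frac2{27}J8$.

The equation $B_6$ is the reduction $D_t=\gamma D_x$ of (\ref{SKR}), and $B_4$ is the reduction $D_y=\gamma D_x$ of (\ref{Ito}). So both have NSS. Their frequencies are $-p^5-5\gamma p^3+5\gamma^2p$ and $-5\gamma^3p/(p^2+\gamma)$, with sum $\beta q$. For both equations, $B(\xi_i+\xi_j)$ equals $p_ip_j(p_i+p_j)^2(p_i^2+p_ip_j+p_j^2+3\gamma)$ times a function of $p_i^2,p_j^2$. So both phase factors $-B(\xi_i-\xi_j)/B(\xi_i+\xi_j)$ equal $A_{ij}$, and one function $\tau(x,y,s)$ solves both equations. For $\gamma=0$ it does not depend on $s$, and $B_4$ holds trivially. Put $y=s=t/\beta$.
\end{proof}

\section{J10 equation}\label{SJ10}

After rescaling $t$ so that $\beta=1$, the equation of \cite{HGR} is $J10=0$, where
\begin{multline*}
J10=\bigl(5T_x^8T_x^{*2}+4T_x^5T_x^{*5}+20T_x^3T_x^{*2}T_t^*+7T_x^5T_t+\tfrac32T_tT_t^*\\
+\alpha(4T_x^7T_x^*+5T_x^4T_x^{*4}+6T_x^2T_x^*T_t^*)\bigr)f\cdot f\cdot f .
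\end{multline*}
For $\alpha=0$ it has $P=q^2+18p^5q+6p^{10}$ up to a factor, so $\mathcal C$ consists of $c_{1,2}=-9\mp5\sqrt3$.

Let $R=D_4$, and let $\sigma$ have characteristic polynomial $\Phi_{12}(z)=z^4-z^2+1$, as the twisted Coxeter element of $D_4^{(3)}$ does. Since $\Phi_{12}$ is irreducible, $p$ vanishes on no root, and there are two orbits. Since $\det(1-\sigma)=1$, condition (ii) holds.

For a root $\lambda$, the numbers $(\lambda|\sigma^j\lambda)$, $0\le j\le6$, are $2,m,1,0,-1,-m,-2$. Here $m=\pm1$, because $D_4$ does not contain two orthogonal systems $A_2$. The root $\lambda-m\sigma\lambda$ has the opposite value of $m$. So the two orbits are those of a root $\lambda$ with $m=-1$ and of $\lambda+\sigma\lambda$. This determines the datum with $n=5$ up to scaling.

Number the branches in this order. The phase factor between branches $a$ and $b$ is $N_{ab}(u)/N_{ab}(-u)$, where $u=p'/p$ and
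\[
N_{11},\,N_{22}=(1-u)^2(1-u+u^2)(1\pm\sqrt3\,u+u^2).
\]
By (\ref{n1}) we have $n_1=8$, so $N_{12}$ and $N_{21}$ have degree 4. For $\xi$ on the first or second branch, $\log A=\kappa u+\dots$ with $\kappa=-6\pm2\sqrt3$. This holds on both branches of $\eta$, since $p$ is the only charge of weight one.

For $k=5,7$, a function equal to $C_ap^k$ on branch $a$ is a charge when $C_2/C_1=(1+\zeta^k)/(1+\zeta)^k$. This ratio is $(2-\sqrt3)^3=c_2/c_1$ for $k=5$, and $-(2-\sqrt3)^4=(3+7c_2)/(3+7c_1)$ for $k=7$. So we may take the charges
\[
q=cp^5,\qquad \omega_7=\bigl(\tfrac{45}7+15c\bigr)p^7,\qquad\text{and then}\quad \kappa=-\tfrac15(48+2c).
\]
Let $s$ be the time of $\omega_7$, and put
\[
B_8=D_xD_s-15D_x^3D_t-\tfrac{45}7D_x^8,\qquad
B_{10}=D_x^3D_s+D_t^2+3D_x^5D_t-\tfrac37D_x^{10}.
\]

\begin{theorem}\label{TJ10}
For every $\alpha$,
\begin{equation}\label{J10b}
\tfrac49J10=[B_{10}]-\{B_8-6\alpha D_x^6-4\alpha D_xD_t\}.
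\end{equation}
Both $B_8$ and $B_{10}$ belong to the $D_4^{(3)}$ hierarchy. For $\alpha=0$, J10 has NSS for all $N$, with the solitons distributed arbitrarily between the two branches.
\end{theorem}

\begin{proof}
Formula (\ref{J10b}) follows from (\ref{dict}); the terms with $D_s$ cancel. It remains to show that $G=f^{-2}B(D)f\cdot f$ is an identity for $B=B_8$ and $B=B_{10}$. Both vanish on $X$, because $c^2+18c+6=0$. So $G_1=0$.

Suppose that $G_1=\dots=G_{N-1}=0$. Then
\[
G_N=\sum_IA_IA_{I^c}\,B\Bigl(\sum_{i\in I}\xi_i-\sum_{i\notin I}\xi_i\Bigr),
\]
where $\xi_i$ stands for $(p,q,\omega_7)$. Moving the index 1 between $I$ and $I^c$ gives
\begin{equation}\label{refl}
G_N(\xi_1,\xi_2,\dots)=G_N(-\xi_1,\xi_2,\dots)\prod_{j\ge2}A_{1j}.
\end{equation}
By Property~\ref{P3}, $G_N$ is a polynomial of degree at most 10, divisible by $\prod p_i^2$. By (\ref{refl}) it is also divisible by the numerators of all the $A_{ij}$. These factors are coprime, of total degree at least $2N+4\binom N2=2N^2$. So $G_N=0$ if $N\ge3$.

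For $N=2$ we have $G_2=2A_{12}B(\xi_1+\xi_2)+2B(\xi_1-\xi_2)$. At $p_1=1$ its coefficient of $p_2^2$ is $2(B_{pp}+\kappa B_p)$, and
\[
\begin{array}{c|c|c|c}
 &B_p&B_{pp}&B_{pp}+\kappa B_p\\ \hline
B_8&-45-30c&-360-90c&12(c^2+18c+6)\\
B_{10}&15+60c&150c&-24(c^2+18c+6)
\end{array}
\]
So this coefficient vanishes. By (\ref{refl}) and symmetry, the coefficient of $p_2^3$ is then its own negative. Thus $G_2$ is divisible by $p_1^4p_2^4$ and by the numerator of $A_{12}$. These have total degree at least 12, so $G_2=0$.
\end{proof}

\section{Higher order equations}

\begin{theorem}\label{Tmain}
Up to a rescaling of $t$, exactly nine equations of type {\rm(I)} have 3SS, one for each row of the following table. Each has NSS for all $N$, and follows from the bilinear hierarchy of its algebra in the sense of Theorem~\ref{Tideal}.
\end{theorem}

\begin{center}
\begin{tabular}{|c|c|c|l|c|l|}
\hline
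Algebra & $h$ & $n$ & $P$, up to a factor & Weight & Equation\\
\hline
$A_2^{(1)}$ & 3 & 2 & $3q^2+p^4$ & 4 & Boussinesq\\
$A_3^{(1)}$ & 4 & 2 & $q(q^2+p^4)$ & 6 & 4-reduced KP\\
$A_4^{(1)}$ & 5 & 2 & $5q^4+10p^4q^2+p^8$ & 8 & 5-reduced KP\\
\hline
$A_3^{(2)}$ & 6 & 3 & $q(q-p^3)$ & 6 & Ito\\
$A_4^{(2)}$ & 10 & 3 & $5q^2+5p^3q-p^6$ & 6 & Ramani\\
$A_5^{(2)}$ & 10 & 3 & $(q-p^3)(5q^2+5p^3q-p^6)$ & 9 & \\
$A_6^{(2)}$ & 14 & 3 & $7q^3+21p^3q^2-p^9$ & 9 & \\
$D_4^{(2)}$ & 8 & 3 & $(2q+p^3)(2q^2+8p^3q-p^6)$ & 9 & \\
\hline
$D_4^{(3)}$ & 12 & 5 & $q^2+18p^5q+6p^{10}$ & 10 & J10, $\alpha=0$\\
\hline
\end{tabular}
\end{center}

Let $E$ be of type (I) with 3SS, and take its root datum from Theorem~\ref{Troot}. We first derive three restrictions.

\begin{property}\label{P5}
{\rm(a)} Every charge of weight $k$ equals $p^kg(c)$ on $X_c$, where $g$ is a polynomial of degree at most $(k-1)/(n-1)$. In particular $\zeta$ is a simple eigenvalue of $\sigma$, and $p^k$ is a charge for every exponent $k<n$.

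\noindent{\rm(b)} $(r-1)(n-1)\le h-1$.

\noindent{\rm(c)} Let a polynomial $H(p,q)$ of weight $k\ge2$ be a charge on $X$, with $H_p(\lambda)\neq0$ for some root $\lambda$. Then $2|R|/l-3\le r(k-2)$.
\end{property}

\begin{proof}
(a) The functions $(\lambda|\pi_k\,\cdot)$ with $\lambda$ curved span the charges of weight $k$. Compare (\ref{log}) with Property~\ref{P1}(a).

(b) Fix a curved root $\lambda$. The function (\ref{prod}) tends to 1 at infinity, so it equals
\[
1+\sum_j\Bigl(\frac{a_j}{(1-\zeta^{-j}z)^2}+\frac{b_j}{1-\zeta^{-j}z}\Bigr).
\]
Its value at $z=0$ gives $\sum(a_j+b_j)=0$. Hence its coefficient of $z^h$ is $\sum((h+1)a_j+b_j)=h\sum a_j$. There is one double pole on the branch of $-\lambda$ and none on the others. So the coefficient of $p'^{\,h}$ in $A(\lambda,\eta)$ vanishes for exactly $r-1$ values $c\in\mathcal C$. Its degree in $c$ is at most $(h-1)/(n-1)$.

(c) On each branch, $H(\lambda+\eta)-H(\lambda)-H(\eta)$ is a polynomial in $p'$ of degree at most $k-1$, with lowest term $H_p(\lambda)p'$. So it has at most $k-2$ zeros on that branch. It vanishes at the $n_1+1$ roots $\mu$ with $(\lambda|\mu)<0$. Now use (\ref{n1}).
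\end{proof}

The function $p^2$ is not a charge, since it is even. Nor is $p^3$: the rank is at least two, so some sum of two roots is a root, and there $(p+p')^3-p^3-p'^3=3pp'(p+p')\neq0$. By Property~\ref{P5}(a), $n\le k$ whenever $k=2$ or $k=3$ is an exponent. Recall also that $n$ is itself an exponent.

\begin{proof}[Proof of Theorem~\ref{Tmain}]
\emph{Step 1: types $E_6$, $E_7$, $E_8$.} The eigenvector $p$ vanishes on no root, so $\sigma$ is regular in the sense of Springer \cite[\S\S4--5]{Spr}. A regular element of the Weyl group with eigenvalue $\zeta'$ has the eigenvalues $\zeta'^{\,1-d_i}$, where the $d_i$ are the degrees of the group. The order of $\zeta'$ divides 8, 9 or 12 for $E_6$; 14 or 18 for $E_7$; and 20, 24 or 30 for $E_8$. In our case $\sigma$ lies in the Weyl group, or else $R=E_6$ and $-\sigma$ does. Since $\zeta$ is a simple eigenvalue and 1 is not an eigenvalue, only the following characteristic polynomials remain. The last column is the least exponent above 1.
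\[
\begin{array}{c|c|c|c|c}
R&\sigma&h&r&n\ge\\ \hline
E_6&\Phi_9&9&8&2\\
E_6&\Phi_6\Phi_{12}&12&6&2\\
E_6&\Phi_{18}&18&4&5\\
E_6&\Phi_3\Phi_{12}&12&6&4\\
E_7&\Phi_2\Phi_{14}&14&9&3
\end{array}
\qquad
\begin{array}{c|c|c|c|c}
R&\sigma&h&r&n\ge\\ \hline
E_7&\Phi_2\Phi_{18}&18&7&5\\
E_8&\Phi_{15}&15&16&2\\
E_8&\Phi_{20}&20&12&3\\
E_8&\Phi_{24}&24&10&5\\
E_8&\Phi_{30}&30&8&7
\end{array}
\]
Property~\ref{P5}(b) excludes all but the first three cases, and gives $n=2,2,5$ in those.

In the first two cases 3 is not an exponent. So $\phi_2=0$, and $\phi_j=0$ for all $j\geq2$ by (\ref{rec}). A charge of weight $k=4$ or $5$ is therefore $p^kg(c)$ with $\deg g\le k-2$. It is odd under $\mu\mapsto-\mu$, that is, under $(p,c)\mapsto(-p,-c)$. Hence the charge of weight 4 in the first case is $p^2q$, and the charge of weight 5 in the second is $ap^5+bpq^2$. In the third case the charge of weight 7 is $ap^7+bp^2q$, by Property~\ref{P5}(a). In each case the $p$-derivative is nonzero on some branch. Property~\ref{P5}(c) gives $21\le16$, $21\le18$ and $21\le20$ respectively. So the types $E_l$ do not occur.

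\emph{Step 2: triality.} Let $R=D_4$, with $\sigma$ of order 3 modulo the Weyl group. Then $3\mid h$ and $\zeta$ has degree at most 4, so $h\in\{3,6,12\}$. By \cite[\S6]{Spr} the eigenvalues are $\zeta^{-1},\zeta^{-5},\jmath\zeta^{-3},\jmath^2\zeta^{-3}$. Thus $\zeta$ is simple only for $h=12$. If $n>5$, then $p^5$ is a charge, and Property~\ref{P5}(c) gives $9\le6$. So $n=5$, and we have the datum of Section~\ref{SJ10}.

\emph{Step 3: the classical families.} Let $R=A_l$, $l\ge2$, with roots $\epsilon_i-\epsilon_j$. Then $\sigma=\pm\pi$ for a permutation $\pi$. The coordinates $x_i$ of $p$ are distinct, and $\pi$ multiplies them by $\pm\zeta$. Here $\pm\zeta\ne1$, since the eigenvalue of $\sigma=\pm1$ is not simple. Each cycle of nonzero $x_i$ carries an eigenvector with eigenvalue $\zeta$. So there is one such cycle, of length $d=l$ or $l+1$. As there is no fixed vector, $d=l+1$ for the sign $+$, and $d$ is odd for the sign $-$.

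Let $R=D_l$, $l\ge4$, outside Step 2. We may take $\sigma$ to be a signed permutation. Its cycles are all negative, and $x_i\neq\pm x_j$. Again there is one cycle of nonzero $x_i$, of length $l$ or $l-1$. In the second case $h=2l-2$, $r=l$ and $n\ge3$, which contradicts Property~\ref{P5}(b).

Three families remain, and in each all eigenvalues of $\sigma$ are simple. We describe a root, and then a point of $X$, by the two coordinates $a,b$ that enter $p$.

In the family $A_l^{(1)}$ we have $h=l+1$ and $r=l$. The points satisfy $a^h=b^h$, $a\ne b$, and the charges are $a^k-b^k$. So $n=2$, and $q=a^2-b^2$ after rescaling $t$. Formula (\ref{prod}) becomes
\begin{equation}\label{logA}
\log A=-\sum_{k\ge1}\frac1k(a^{-k}-b^{-k})(a'^{\,k}-b'^{\,k}).
\end{equation}

In the other two families the charges are $a^k+b^k$ with $k$ odd, and the pairs $a,b$ are unordered. For $A_l^{(2)}$ we have $h=2d$ and $r=\lfloor(l+1)/2\rfloor$. The points satisfy $a^d+b^d=0\ne a+b$; if $d=l$, there is also the branch $b=0$. For $D_l^{(2)}$ we have $h=2l$ and $r=l-1$, and the points satisfy $a^h=b^h$, $a\ne\pm b$. Since $r\ge2$, the number 3 is an exponent. So $n=3$ and $q=a^3+b^3$. When $ab\neq0$, formula (\ref{prod}) becomes
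\begin{equation}\label{logB}
\log A=-\sum_{k\ \rm odd}\frac2k(a^{-k}+b^{-k})(a'^{\,k}+b'^{\,k}).
\end{equation}

\emph{Step 4: the rank.} Let $r\ge4$. A polynomial in $c$ of degree at most 3 is determined by its values on $\mathcal C$. So $\phi_2$ and $\phi_3$ can be read off from (\ref{logA}) or (\ref{logB}). Put $v=q'/p'$.

In (\ref{logA}) we have $a'^{\,j+1}-b'^{\,j+1}=(j+1)p'(v/2)^j+O(p'^3)$ at fixed $v$. Thus $\phi_j=-2^{-j}(a^{-j-1}-b^{-j-1})$ for $j=2,3$. Relation (\ref{rec}) with $j=3$ reads
\[
a^{-3}-b^{-3}=(a+b)(a^{-4}-b^{-4}),\qquad\text{that is,}\quad a^5=b^5 .
\]
The curved point $b=\zeta a$ gives $h=5$.

In (\ref{logB}) we have $a'^{\,2j+1}+b'^{\,2j+1}=(2j+1)p'(v/3)^j+O(p'^3)$. Thus $\phi_j=-2\cdot3^{-j}(a^{-2j-1}+b^{-2j-1})$, and (\ref{rec}) reads
\[
a^{-5}+b^{-5}=(a^2-ab+b^2)(a^{-7}+b^{-7}),\qquad\text{that is,}\quad (a-b)(a^8-b^8)=0 .
\]
For $A_l^{(2)}$ we have $d\ge7$, and this fails at the curved point $b=-e^{2\pi i/d}a$. For $D_l^{(2)}$ we have $h\ge10$, and it fails at the curved point $b=\zeta a$.

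So $r\le3$, or the datum is $A_4^{(1)}$. With Step 2 this leaves the nine rows of the table. Eliminating $a$ and $b$ gives the listed polynomials $P$.

\emph{Step 5: existence.} Each row is a root datum. Indeed, $P$ has $r$ distinct branches. The group $L/(1-\sigma)L$ is generated by one root for $A_l^{(1)}$, and has order at most 2 in the other rows.

Let $r=2$. The only charge of weight below $n$ is $p$, and in each weight $k>n$ the monomials $p^k,p^{k-n}q$ span all functions on $X$. Let $r=3$. The only charges of weight below $2n-1$ are $p$ and $q$, and in each weight $k\ge2n$ the monomials $p^k,p^{k-n}q,p^{k-2n}q^2$ span all functions. In both cases $M$ is spanned by the $p^iq^j$ with $i+j\ge2$. By Property~\ref{P4}, $P(\partial)w$ extends to an identity in $x$ and $t$ alone.

For $A_4^{(1)}$ put $\omega_k=a^k-b^k$. On $X$ we have
\[
4p\,\omega_3=p^4+3q^2,\qquad 2p^2\omega_4=q^3+p^4q,\qquad 2q\,\omega_4=-p^2q^2-\tfrac15p^6 .
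\]
The first relation shows that Property~\ref{P4} applies with $K=6$. Let $s$ be the time of $\omega_4$. The other two relations then give identities $2w_{xxs}=U_1$ and $2w_{ts}=U_2$, where $U_1,U_2$ contain only $x$- and $t$-derivatives. The identity $\partial_tU_1-\partial_x^2U_2$ has linear part $q^4+2p^4q^2+\frac15p^8$, as required.

The nine equations so obtained are identities. Hence they have NSS for all $N$, and Theorem~\ref{Tideal} applies to them.

\emph{Step 6: uniqueness.} Let $G$ be the difference between $E$ and the equation of Step 5 with the same datum. It vanishes on the 3SS and contains only derivatives $\partial_x^i\partial_t^jw$ with $j<r$.

We claim that a homogeneous polynomial $H$ with these two properties, of weight at most $rn$, has no terms of degree at most 3. Otherwise let $N\le3$ be its lowest degree. Then $H_N$ is the symmetrized symbol of the terms of degree $N$. It is nonzero on $X^N$, since the monomials $p^iq^j$ with $j<r$ are independent on $X$. In the two rows with a flat branch the weight is at most 6, so all factors of a term but one have weight at most 3. Their symbols are already independent on the curved branches. So $H_N$ is nonzero even with at most one flat argument, a contradiction.

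Thus all terms of $G$ have degree at least 4. Their weight is at most 10, so they are divisible by $w_{xx}^2$ and have degree at most 5. The claim applied to $G/w_{xx}^2$ gives $G=0$. By Theorem~\ref{TJ10}, the equation of the last row is J10.
\end{proof}

\begin{corollary}
Let $E$ be of type {\rm(I)}, and let $E'$ be a sum of gauge invariant terms of lower positive weight. If $E+E'=0$ has 3SS for generic triples on its dispersion curve, then $E$ is one of the nine equations. In particular the order is at most ten.
\end{corollary}

\begin{proof}
Rescale $x$ and $t$ so that the coefficients of $E'$ tend to zero. At fixed generic $p_1,p_2,p_3$, the frequencies converge to simple roots of $P$, and the phase factors (\ref{two}) converge as well. So $E$ has 3SS.
\end{proof}

\section{Summary}

For the equations (\ref{class}), three solitons already determine a finite root system and with it an affine hierarchy. This proves, in that class, the suggestion of \cite{INP} that integrable multilinear equations follow from bilinear Kac--Moody hierarchies. It also shows that hyperbolic algebras do not arise there, and that J10 has no analogue of higher order. The bound of ten, expected in \cite{HGR} for trilinear equations under the Painlev\'e test, thus holds under the soliton test in every degree of multilinearity.

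Several questions remain. Our solitons have the form $1+e^{px+qt}$, so equations of Kaup--Kupershmidt type lie outside the classification. So do equations with repeated branches, equations with several branches and a factor $p$ in $P$, and equations without a linear part, such as the determinant-like J12 of \cite{INP}. We have not classified the admissible terms of lower weight. In particular, for J10 with $\alpha\ne0$ we have obtained the bilinear form (\ref{J10b}), but have not proved the existence of NSS.

\end{document}
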